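\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lastjump}{lastjump}

\title[Counting wild extensions of class two]{Counting wild extensions of nilpotency class two in arbitrary rank and over every finite field}
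\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-group of nilpotency class at most $2$ and let $q$ be a power of $p$.
Gundlach and Seguin counted the $G$-extensions of $\F_q(T)$ by their last ramification jump when $p$ is odd, $q$ is large, and $G[p]$ is abelian or has order at most $p^{p-1}$.
We show that their formula holds for every $q$.
We also prove an asymptotic formula with a power-saving error term, for all $p$ and $q$ and with no bound on the rank, for a class of groups containing every such $G$ whose commutator subgroup is killed by $p$.
Assuming log resolution of singularities over $\F_p$, we obtain this formula for all $p$-groups of class at most $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime (possibly $2$), $q$ is a power of $p$, $F=\F_q(T)$, and $G$ is a group of order $p^s>1$.

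\subsection{Context}

Abelian $p$-extensions of function fields of characteristic $p$ can be counted with class field theory \cite{Lag,Gun24,Gun26}, and Darda and Yasuda \cite{DY} have proposed a general conjecture covering wild ramification.
Asymptotics for non-abelian $p$-groups were obtained by Gundlach and Seguin \cite{GS25}, building on Abrashkin's description of the ramification filtration \cite{Abr}.
Their main counting theorem \cite[Theorem~1.2]{GS25} concerns groups of class at most $2$ and has three hypotheses: $p$ is odd; the $p$-torsion subgroup $G[p]$ is abelian or has order at most $p^{p-1}$; and $q$ is large in terms of $G$.
They expect the last hypothesis to be unnecessary, and remove it for certain groups, including those of exponent $p$.
Outside this range, they treat the Heisenberg groups $H_k(\F_p)$ in \cite[Theorem~1.3]{GS25}, and the group $D_4$ in \cite{GS26}, where they extend their local--global principle to $p=2$.

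We remove the hypothesis on $q$, and we replace the other two by much weaker conditions.
Under resolution of singularities, we remove all three.

\subsection{The last jump}\label{sub:lastjump}

An \'etale $G$-extension $K$ of a local field with absolute Galois group $\Gamma$ corresponds to a conjugacy class of homomorphisms $\rho\colon\Gamma\to G$.
Its \emph{last jump} is $\inf\{u\geq0\mid\rho(\Gamma^u)=1\}$, in the upper numbering; it lies in $\frac1{|G|}\Z$.
For a $G$-extension $K$ of $F$, put $\lastjump(K)=\sum_P\deg P\cdot\lastjump(K\otimes F_P)$, where $P$ runs over the places of $F$.
For a finite field $\kappa$ of characteristic $p$, define
\[
a(N)=\!\!\sum_{\substack{K|F\\ \lastjump(K)=N}}\!\!\frac1{|\Aut K|},
\qquad
a_\kappa(v)=\!\!\sum_{\substack{K|\kappa\lp\pi\rp\\ \lastjump(K)=v}}\!\!\frac1{|\Aut K|},
\qquad
N_\kappa(v)=\sum_{u\leq v}a_\kappa(u),
\]
where $K$ runs over isomorphism classes of $G$-extensions.

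There are $\F_p$-varieties $X_v$ with $a_\kappa(v)=|\kappa|^{-s}|X_v(\kappa)|$ (Proposition~\ref{prop:varieties}).
Set
\[
d(v)=\dim X_v-s,\qquad
A=\sup_{v>0}\frac{d(v)+1}{v},\qquad
S=\{v>0\mid d(v)+1=Av\}.
\]
These do not depend on $q$.
Suppose that $S$ is finite and non-empty.
For all $v\in S$, take the irreducible components of maximal dimension of $X_v\otimes\F_q$, and number them $j=1,\dots,B$.
Let $v_j$ be the jump to which the $j$-th one belongs, and $f_j$ its number of geometric components.
Define $M>0$ by $M\Z=\sum_j f_jv_j\Z$.
By the Lang--Weil estimate, all these invariants are determined by the numbers $a_\kappa(v)$.
They are the analogues of the constants in \cite[Lemma~5.4]{GS25}; see \cite[Remark~5.5]{GS25} for the link with \cite{DY}.

\subsection{Main results}

We write $G[m]=\{g\in G\mid g^m=1\}$.
This is a subgroup if $p$ is odd and $G$ has class at most $2$.

\begin{theorem}[cf.\ Subsection~\ref{sub:main}]\label{thm:main}
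Let $G$ have nilpotency class at most $2$, and assume at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $[G,G]$ is killed by $p$;
\item $p$ is odd and the commutator subgroup of $G[p^2]$ is killed by $p$;
\item $p$ is odd and $G[p]$ is abelian;
\item $p$ is odd and $G[p]$ has index at most $p^p$ in $G[p^2]$.
\end{enumerate}
Then $S$ is finite and non-empty, so that $A\in\Q$.
For every power $q$ of $p$, there are $\delta>0$ and periodic functions $C_0,\dots,C_{B-1}\colon\Q\to\R$ such that
\[
a(N)=\big(C_{B-1}(N)N^{B-1}+\dots+C_0(N)\big)\,q^{AN}+O\big(q^{(A-\delta)N}\big).
\]
The function $C_{B-1}$ is non-negative and $M$-periodic, and $C_{B-1}(0)>0$.
\end{theorem}

Condition (a) says that $G/Z(G)$ is elementary abelian.
It covers all special $p$-groups and all groups of class $2$ and exponent $p$.
For odd $p$, conditions (c) and (d) together cover all groups of class $2$ and order at most $p^{2p+3}$.
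They also cover all groups of \cite[Theorem~1.2]{GS25}, which gives the statement expected there.

\begin{corollary}[cf.\ Subsection~\ref{sub:main}]\label{cor:allq}
Let $p$ be odd, let $G$ have class at most $2$, and let $|G[p]|=p^r$.
Assume that $G[p]$ is abelian or that $r\leq p-1$.
Then, for \emph{every} power $q$ of $p$,
\[
a(N)=C(N\bmod M)\,q^{\frac{r+1}{M}N}+O\big(q^{(\frac{r+1}{M}-\delta)N}\big)
\]
with $\delta>0$ and $C(0)>0$, where $M=1$ if $G[p]$ is abelian and $M=1+p^{-1}$ otherwise.
\end{corollary}

For the remaining groups, we rely on log resolution in its usual form:
\begin{itemize}[leftmargin=1.5cm]
\item[\textbf{(Res)}] For every integral $\F_p$-variety $Y$ and every smooth dense open $U\subseteq Y$, there is a proper birational morphism $\widetilde Y\to Y$, an isomorphism over $U$, such that $\widetilde Y$ is smooth and $\widetilde Y\setminus U$ is a strict normal crossings divisor.
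\end{itemize}

\begin{theorem}[cf.\ Subsection~\ref{sub:main}]\label{thm:res}
If \textup{(Res)} holds, then the conclusion of Theorem~\ref{thm:main} holds for every prime $p$ and every nontrivial $p$-group of class at most $2$.
\end{theorem}

In all the cases treated in \cite{GS25}, the main term comes from jumps smaller than $2$.
This is no longer true in large rank.

\begin{theorem}[cf.\ Section~\ref{sec:expp}]\label{thm:expp}
Let $p$ be odd and let $G$ have exponent $p$ and class at most $2$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item We have $S\subseteq[1,p)$.
\item If $G$ is the free group of exponent $p$ and class $2$ on $k$ generators, and $\binom{k-1}{2}\geq p$, then
\[
S=\Big\{\frac{p+1}{2}\Big\},\qquad A=\frac{k(k+1)}{2}-\frac{2(k-1)}{p+1},\qquad B=1,\qquad M=\frac{p+1}{2}.
\]
\end{enumerate}
\end{theorem}

\subsection{Strategy and outline of the paper}

By the local--global principle of \cite{GS25,GS26}, the generating function of the numbers $a(N)$ is an Euler product.
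We do not try to locate the jumps which dominate it.
It suffices to show that large jumps are negligible at every place, including the places with a small residue field:
\begin{equation}\label{eq:star}
\text{there are $\lambda<A$ and $c_0$ such that } N_\kappa(v)\leq|\kappa|^{\lambda v+c_0}\text{ for all $\kappa$ and all $v\geq0$.}\tag{$*$}
\end{equation}

After the preliminaries of Section~\ref{sec:prelim}, we prove \eqref{eq:star} in Section~\ref{sec:local}.
For odd $p$, we show that Abrashkin's equations become triangular once a few extra Witt coordinates are fixed.
For $p=2$, we compare $G$ with an abelian group.
In both cases, the upper bound is then beaten by an explicit family of extensions with last jump at most $p$.
Under (Res), we instead write $N_\kappa(v)$ as an integral over arcs.

In Section~\ref{sec:global}, we deduce the global asymptotics from \eqref{eq:star}.
Section~\ref{sec:expp} deals with groups of exponent $p$.

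\subsection{Possible improvements}

We have not been able to remove (Res) from Theorem~\ref{thm:res}.
For instance, Theorem~\ref{thm:main} does not cover $H_1(\F_p)\times H_k(\Z/p^2\Z)$ when $2k+1>p$.
Resolution in characteristic $p$ has been the subject of recent announcements; see the formalization project described in the introduction of \cite{Zha}.
We have not checked them, and (Res) is used only for Theorem~\ref{thm:res}.
The proof that (Res) implies \eqref{eq:star} works in any nilpotency class.
There, the restriction to class $2$ comes only from the local--global principle.

\subsection{Terminology and notation}

Varieties may be reducible or empty, and $\dim\emptyset=-\infty$.
Homomorphisms are continuous.
We write $\fF=\kappa\lp\pi\rp$, $\cO=\kappa[\![\pi]\!]$, $\Gamma$ for the absolute Galois group of $\fF$, and $\ord$ for the valuation with $\ord\pi=1$.
The Frobenius is denoted by $\sigma$.

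\section{Preliminaries}\label{sec:prelim}

This section collects known results, in the form in which we use them.

\subsection{Abelian extensions and twisting}

Local class field theory sends $\Gamma^u$ to $1+\pi^{\lceil u\rceil}\cO$ for $u>0$.
Since $(1+x)^p=1+x^p$, this has two consequences.
\begin{enumerate}[label=(C\arabic*),nosep]
\item There are $p^j|\kappa|^{\lfloor v\rfloor-\lfloor v/p^j\rfloor}$ homomorphisms $\Gamma\to\Z/p^j\Z$ with last jump at most $v$.
\item If $\rho$ has abelian image and last jump at most $v$, then $p^j$ kills $\rho(\Gamma^u)$ for $u>v/p^j$.
\end{enumerate}
Let $\cD$ be the $\kappa$-span of $1$ and of the $\pi^{-a}$ with $a>0$ prime to $p$.
Artin--Schreier theory gives a surjection $\cD\to\Hom(\Gamma,\Z/p\Z)$ with kernel of order $|\kappa|/p$.
The last jump of the character attached to $y\in\cD$ is its degree $\deg y$ in $\pi^{-1}$ (with $\deg0=0$).

Let $Z\subseteq G$ be central.
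Two lifts to $G$ of a homomorphism $\Gamma\to G/Z$ which both have last jump at most $v$ differ by a homomorphism $\Gamma\to Z$ with last jump at most $v$.
By (C1) and induction on $s$, we get $N_\kappa(v)\leq|\kappa|^{s\lfloor v\rfloor}$.
Hence no last jump lies in $(0,1)$, and $A\leq s+1$.
A subgroup of order $p$ shows that $A\geq2$.

\subsection{The last jump in terms of a generator}

In this subsection, $\kappa$ may be any perfect field of characteristic $p$.
Let $K=\fF[\alpha]$ be a $G$-extension, with $\alpha$ in its ring of integers $\cO_K$.
Let $Q(X)=\prod_{g\in G}(X-\alpha_g)$ be the characteristic polynomial of $\alpha$, and write
\begin{equation}\label{eq:R}
\prod_{g\neq g'}(X-\alpha_g+\alpha_{g'})=\sum_j R_jX^j .
\end{equation}
Up to sign, $R_0$ is the discriminant of $Q$.

\begin{lemma}\label{lem:generator}
We have $\cO[\alpha]=\cO_K$ if and only if $Q$, $\partial Q/\partial X$ and $\partial Q/\partial\pi$ have no common root modulo $\pi$ in $\bar\kappa$.
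Assume this, and put
\[
c=\frac{\ord R_0}{|G|}+\max_{j\geq1}\frac{\ord R_0-\ord R_j}{j}.
\]
If $K$ is ramified, then $c=\lastjump(K)+1$.
Otherwise, $c=\ord R_0=0$.
\end{lemma}

\begin{proof}
The first claim is the Jacobian criterion for the regularity of $\cO[X]/(Q)$.
For the second, fix an $\fF$-homomorphism $\iota\colon K\to\fF^{\mathrm{sep}}$, with inertia group $I$, and let $\alpha_g=\iota(g\alpha)$.
As $\alpha$ generates $\cO_K$, the number $|I|\ord(\alpha_g-\alpha_1)$ is the ramification number $i(g)$ of \cite[IV, \S1]{SerLF} if $g\in I$, and is zero otherwise.
These numbers do not depend on $\iota$, up to order.
By the theory of Newton polygons, the maximum in the definition of $c$ is the largest of the $\ord(\alpha_g-\alpha_{g'})$.
This settles the case $I=1$.
If $I\neq1$, then $c=|I|^{-1}\big(\sum_{g\in I\setminus 1}i(g)+\max_{g\in I\setminus1}i(g)\big)$, and we conclude by \cite[IV, \S3, Lemma~3]{SerLF}.
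\end{proof}

\subsection{Varieties of local extensions}

The next statement is a weak form of the existence of moduli spaces of local extensions \cite{Har,TY}.
We include a proof.

\begin{proposition}\label{prop:varieties}
For each $v\geq0$, there is an $\F_p$-variety $X_v$ with $a_\kappa(v)=|\kappa|^{-s}|X_v(\kappa)|$ for all finite $\kappa$.
\end{proposition}

\begin{proof}
We construct a $G$-torsor over $\Aff^s_{\F_p}$ by induction on $s$.
Let $Z\subseteq G$ be central of order $p$.
The $G/Z$-torsor over $\Aff^{s-1}$ lifts to a $G$-torsor, because $H^2_{\text{\'et}}(\Aff^{s-1},\Z/p\Z)=0$.
Pull this lift back to $\Aff^s$ and twist it by the $Z$-torsor $x^p-x=y_s$.
Each $y\in\cD^s$ now defines a $G$-extension $K_y$ of $\fF$.
If $y_1,\dots,y_{s-1}$ are fixed and $y_s$ varies, we obtain every lift of a given homomorphism $\Gamma\to G/Z$ exactly $|\kappa|/p$ times.
By induction, $\sum_y\phi(K_y)=(|\kappa|/p)^s\sum_\rho\phi(\rho)$ for every conjugation-invariant function $\phi\geq0$ on $\Hom(\Gamma,G)$.
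Since $|G|a_\kappa(v)$ is the number of homomorphisms with last jump $v$, we get
\[
a_\kappa(v)=|\kappa|^{-s}\,\big|\{y\in\cD^s\mid\lastjump(K_y)=v\}\big| .
\]

We claim that the last jump is a constructible function on the affine space of all $y$ of degree at most a given bound.
Take coefficients in an uncountable algebraically closed field $\Omega$; enlarging the field of coefficients does not change the last jump.
Our torsor is a tower of Artin--Schreier covers, so $K_y$ has a basis whose structure constants are polynomials in $y$.
The ring $\cO_{K_y}$ has a generator $\alpha$, and by approximation we may take its coordinates in $\Omega[\pi^{\pm1}]$.
Once the degrees of these coordinates are bounded, Lemma~\ref{lem:generator} shows that ``$\alpha$ generates $\cO_{K_y}$ and the last jump is $v$'' is a constructible condition on $(y,\alpha)$, defined over $\F_p$.
By Chevalley's theorem, our affine space is covered by constructible sets on which the last jump is constant.
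Finitely many suffice, by compactness of the constructible topology.
This proves the claim.

It remains to see that $\lastjump(K_y)\leq v$ bounds the degree of $y$, independently of $\kappa$.
By induction, $y_1,\dots,y_{s-1}$ have bounded degree.
By the claim, the last jump attached to $(y_1,\dots,y_{s-1},0)$ is then at most some constant $v'$.
Hence $\deg y_s\leq\max(v,v')$.
\end{proof}

We will bound $A$ from below as follows.
If $N_\kappa(v)\gg|\kappa|^e$ for all $\kappa$, with $e>0$, then $d(u)\geq e$ for some $0<u\leq v$, and therefore
\begin{equation}\label{eq:lower}
A\geq\frac{e+1}{v}.
\end{equation}

\subsection{Ramification equations}\label{sub:equations}

Let $p$ be odd and let $G$ have class at most $2$.
Let $\fg$ be the Lie $\Z_p$-algebra of $G$, so that $G$ is the set $\fg$ with the law $x+y+\frac12[x,y]$.
The letters $a,a',a_1,a_2,b$ denote positive integers prime to $p$.
Fix $v>0$, and put
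\[
\mu(b)=\min\{j\geq0\mid bp^j\geq v\},\qquad\gamma(b)=bp^{\mu(b)}.
\]
Let $\eta(n_1,n_2)$ be $\frac12$ if $n_1=n_2$, and $1$ otherwise.

\begin{theorem}[{\cite[Definition~3.9, Proposition~3.13, Theorem~3.20, Lemma~4.1]{GS25}}]\label{thm:equations}
The sum $\sum_{u<v}a_\kappa(u)$ is the number of families $(D_a)$ of elements of $\fg\otimes W(\kappa)$, almost all zero, such that for all $b$:
\begin{align}
p^{\mu(b)}\sigma^{\mu(b)}D_b&=-b^{-1}\sum_{\substack{a_1,a_2,\ n_1\geq n_2\geq0\\ a_1p^{n_1}+a_2p^{n_2}=\gamma(b)\\ a_1p^{n_1},\,a_2p^{n_1}<v}}\eta(n_1,n_2)\,a_1p^{n_1}[\sigma^{n_1}D_{a_1},\sigma^{n_2}D_{a_2}],\label{eq:J1}\\
0&=\sum_{\substack{a_1,a_2,\ n\geq0\\ a_1p^{n+i}+a_2=b\\ a_1p^n,\,a_2p^n<v}}a_1p^n[\sigma^{n+i}D_{a_1},D_{a_2}]\qquad\text{for all $i\geq1$ with $bp^{-i}\geq v$.}\label{eq:J2}
\end{align}
For every such family and every $b$, the element $p^{\mu(b)}D_b$ is central and killed by $p$.
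\end{theorem}

With $|G[p]|=p^r$, we also have, by \cite[Theorem~4.2(b)]{GS25},
\begin{equation}\label{eq:small}
N_\kappa(1+p^{-1})=|\kappa|^r,\qquad\text{and}\qquad N_\kappa(1)=|\kappa|^r\ \text{ if $G[p]$ is abelian.}
\end{equation}

\section{Counting local extensions}\label{sec:local}

The three subsections below prove the following theorem.

\begin{theorem}\label{thm:local}
Property \eqref{eq:star} holds for the groups of Theorem~\ref{thm:main}.
Under \textup{(Res)}, it holds for every nontrivial finite $p$-group.
\end{theorem}

\subsection{Odd characteristic}\label{sub:odd}

We keep the setting of Subsection~\ref{sub:equations}.
Write $\fg\simeq\bigoplus_{i=1}^r\Z/p^{e_i}\Z$ with $e_i\geq1$, let $r_1$ be the number of $i$ with $e_i=1$, and put
\[
\Lambda=r-\frac{r_1}{p}.
\]

\begin{proposition}\label{prop:upper}
For all $\kappa$ and all $v\geq0$, we have $N_\kappa(v)\leq|\kappa|^{\Lambda v+r}$.
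\end{proposition}

\begin{proof}
Let $l\geq0$ be an integer.
It suffices to show that \eqref{eq:J1} and \eqref{eq:J2} have at most $|\kappa|^{\Lambda l+r}$ solutions for $v=l+1$.
Put $t=\frac{p}{p-1}$.
Call $a$ \emph{high} if $\gamma(a)\geq tv$, and \emph{low} otherwise.
Write $D_a=(D_{a,i})_i$ with $D_{a,i}\in W_{e_i}(\kappa)$.
The \emph{record} of a solution consists of the following elements of $\kappa$:
\begin{enumerate}[label=(R\arabic*),nosep]
\item the last $\min(e_i,\mu(a))$ Witt coordinates of $D_{a,i}$, for all $a$ and $i$;
\item the first Witt coordinate of $D_{a,i}$, for all low $a<v$ and all $i$ with $e_i=\mu(a)+1$.
\end{enumerate}
The coordinates (R1) are those used in \cite[\S4.3]{GS25}.
Together with $p^{\mu(a)}D_a$, they determine $D_a$.
So two solutions $D,D'$ with the same record satisfy $D_b=D'_b$ as soon as they give the same right-hand side in \eqref{eq:J1}.
We show in three steps that $D=D'$.

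\emph{Step 1: $D_b=D_b'$ for all high $b$.}
Otherwise, take a high $b$ with $D_b\neq D'_b$ and $\gamma(b)$ maximal.
Consider a term of \eqref{eq:J1}.
The numbers $a_1p^{n_1}$ and $a_2p^{n_2}$ are less than $v$ and have sum $\gamma(b)$, so both exceed $\gamma(b)-v$.
Moreover $\mu(a_j)\geq n_1+1$ for $j=1,2$.
Hence
\[
\gamma(a_j)\geq a_jp^{n_1+1}>p(\gamma(b)-v)\geq\gamma(b),
\]
where the last inequality holds because $b$ is high.
By maximality, $D_{a_j}=D'_{a_j}$.
Thus $D_b=D_b'$, a contradiction.

\emph{Step 2: $D_a\equiv D'_a\pmod p$ for all $a<v$.}
By Step 1, we may assume that $a$ is low.
The first Witt coordinate of $D_{a,i}$ is part of (R1) if $e_i\leq\mu(a)$, and of (R2) if $e_i=\mu(a)+1$.
It vanishes if $e_i>\mu(a)+1$, because $p^{\mu(a)+1}D_a=0$.

\emph{Step 3: $D_b=D_b'$ for all $b$.}
In each term of \eqref{eq:J1}, we have $a_jp^{n_1}\geq v/2$ for some $j\in\{1,2\}$.
As $p\geq3$, this gives $a_jp^{n_1+1}\geq tv$.
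So $\mu(a_j)=n_1+1$ and $a_j$ is high, whence $D_{a_j}=D'_{a_j}$.
Since $p^{n_1+1}D_{a_j}$ is central, the term depends on the other entry of the bracket only modulo $p$.
By Step 2, it is the same for $D$ and $D'$.

It remains to count the coordinates in a record.
Fix $i$ and put $e=e_i$.
Then (R1) contributes $\sum_a\min(e,\mu(a))=l-\lfloor l/p^e\rfloor$ coordinates, this being the number of positive integers less than $v$ and not divisible by $p^e$.
If $e=1$, then (R2) contributes nothing, and the total is at most $(1-p^{-1})l+1$.
Let $e\geq2$, put $w=v/p^{e-1}$, and let $\nu(x)=\lceil x\rceil-1$ be the number of positive integers less than $x$.
Then (R2) contributes one coordinate for each $a$ with $w\leq a<tw$.
The number of these is
\[
\big(\nu(tw)-\nu(tw/p)-\nu(w)\big)+\nu(w/p)\leq1+\lfloor l/p^e\rfloor,
\]
because $tw=w+tw/p$.
The total is then at most $l+1$.
Summing over $i$ gives $\Lambda l+r$.
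\end{proof}

\begin{remark}
The bound in \cite[Theorem~4.2(c)]{GS25} is $\sum_{u<l+1}a_\kappa(u)\leq E^l|\kappa|^{rl}$, and the factor $E^l$ is the reason for taking $q$ large there.
A footnote in \cite[\S4.3]{GS25} leaves open whether one can always take $E=1$.
One cannot.
Let $\fg=(\Z/p^2\Z)\xi\oplus(\Z/p\Z)\xi'$ with $[\xi,\xi']=p\xi$, and let $l=p-1$.
The conditions on $D_1,\dots,D_{p-1}$ are that $pD_a=0$ for $a\geq2$ and that $x^p=-xy$, where $x,y\in\kappa$ are the $\xi$-coordinate of $D_1$ modulo $p$ and the $\xi'$-coordinate of $D_{p-1}$.
The other $D_a$ are determined by these.
So there are $(2|\kappa|-1)|\kappa|^{2p-3}>|\kappa|^{rl}$ solutions.
\end{remark}

\begin{proposition}\label{prop:beat}
Under any of the conditions \textup{(b)}, \textup{(c)}, \textup{(d)} of Theorem~\ref{thm:main}, we have $A>\Lambda$.
\end{proposition}

\begin{proof}
Assume (b), that is, $p[\fg[p^2],\fg[p^2]]=0$.
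Take $v\in(p,p+1)$ so close to $p$ that $\sum_{u<v}a_\kappa(u)=N_\kappa(p)$.
Then $\mu(1)=2$, $\mu(a)=1$ for $1<a<p$, and $\mu(a)=0$ for $a>p$.
Choose $D_1\in\fg[p^2]\otimes W(\kappa)$ and $D_2,\dots,D_{p-1}\in\fg[p]\otimes W(\kappa)$ freely, and use \eqref{eq:J1} to define $D_b$ for $b>p$.
We check the other equations.
A term with $n_1\geq1$ or $n\geq1$ has $a_1=a_2=1$, and vanishes by (b).
There is no other term in \eqref{eq:J1} for $b<p$, because $a_1+a_2<2p\leq\gamma(b)$, and the left-hand side is zero.
There is no other term in \eqref{eq:J2}, because $a_1+a_2p^{-i}<p$.
Since $|\fg[p^2]|=p^{2r-r_1}$, we obtain $N_\kappa(p)\geq|\kappa|^{2r-r_1+(p-2)r}=|\kappa|^{p\Lambda}$.
By \eqref{eq:lower}, $A\geq\Lambda+p^{-1}$.

Under (c), equations \eqref{eq:lower} and \eqref{eq:small} give $A\geq r+1$.

Assume (d), that is, $r-r_1\leq p$.
If $r_1\leq1$, then (c) holds, because $\fg[p]$ commutes with $p\fg$.
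Otherwise, \eqref{eq:lower} and \eqref{eq:small} give
\[
A\geq\frac{r+1}{1+p^{-1}}=r-\frac{r-p}{p+1}\geq r-\frac{r_1}{p+1}>\Lambda.\qedhere
\]
\end{proof}

For odd $p$, condition (a) implies (b).
So these two propositions prove the first part of Theorem~\ref{thm:local} in this case.

\subsection{Characteristic two}

Let $p=2$, and let $G$ have class at most $2$ with $[G,G]$ killed by $2$.
Put $Z=Z(G)$.
Then $V=G/Z$ is an $\F_2$-vector space, and the commutator is an alternating map $V\times V\to Z[2]$.
Its upper triangular part in some basis is a bilinear map $\beta$ with $\beta(x,y)\beta(y,x)=[x,y]$.
In the spirit of Baer's trick, we define a new law on the set $G$ by $x*y=xy\,\beta(x,y)$.
This gives an abelian group $G_*$, which is again an extension of $V$ by $Z$.
Fourth powers are the same in $G$ and in $G_*$, so $G[2^j]=G_*[2^j]$ for $j\geq2$.
Let $V_j$ be the image of this group in $V$, and put
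\[
\Lambda=\tfrac12\log_2|G[4]|=\tfrac12\big(\dim V_2+\log_2|Z[4]|\big).
\]

\begin{lemma}\label{lem:baer}
Let $\bar\rho\colon\Gamma\to V$ have last jump at most $v$.
Then $\bar\rho$ has a lift to $G$ with last jump at most $2v$ if and only if it has such a lift to $G_*$.
\end{lemma}

\begin{proof}
It suffices to find a continuous map $\varepsilon\colon\Gamma\to Z[2]$, trivial on $\Gamma^u$ for $u>2v$, with $\varepsilon(\tau\tau')=\varepsilon(\tau)\varepsilon(\tau')\beta(\bar\rho(\tau),\bar\rho(\tau'))$.
Indeed, multiplication by $\varepsilon$ then exchanges the two kinds of lifts.
By bilinearity, we may replace $\beta(\bar\rho(\tau),\bar\rho(\tau'))$ by $\chi_2(\tau)\chi_1(\tau')\in\F_2$, where $\chi_1,\chi_2\colon\Gamma\to\F_2$ have last jumps $u_1,u_2\leq v$.

Write $\chi_i(\tau)=\tau x_i-x_i$, with $x_i^2-x_i=y_i\in\cD$.
Choose $z$ with $z^2-z=x_1y_2$, and put $\varepsilon(\tau)=\tau z-z-\chi_1(\tau)x_2$.
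Then $\varepsilon(\tau)\in\F_2$ and $\varepsilon(\tau\tau')=\varepsilon(\tau)+\varepsilon(\tau')+\chi_2(\tau)\chi_1(\tau')$.
Let $u>u_1+u_2$.
We must show that $\Gamma^u$ fixes $z$.
This is clear if $u_1=0$, since $x_1$ is then a constant.
Otherwise, $\fF(x_1)$ is a ramified quadratic extension in which $x_1y_2$ has a pole of order at most $u_1+2u_2$.
The group $\Gamma^u$ is the ramification group of $\fF(x_1)$ of index $2u-u_1>u_1+2u_2$, so it fixes $z$.
\end{proof}

\begin{proposition}\label{prop:two}
We have $N_\kappa(v)\leq|\kappa|^{\Lambda v+O(1)}$, uniformly in $\kappa$ and $v$, and $A\geq\Lambda+\frac12$.
\end{proposition}

\begin{proof}
Let $z_j$ be the number of cyclic factors of order $2^j$ in $Z$.
For $j\geq2$, writing $G_*$ additively, consider the map
\[
G_*[2^{j+1}]\to Z[2^j]\big/\big(Z[2^{j-1}]+2Z[2^{j+1}]\big),\qquad x\mapsto2x.
\]
Its target has dimension $z_j$, and its kernel is contained in $G_*[2^j]+Z$.
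So $\dim V_{j+1}/V_j\leq z_j$.

Let $\rho\colon\Gamma\to G$ have last jump at most $v$.
Its projection $\bar\rho$ lifts to $G_*$ with last jump at most $2v$, by Lemma~\ref{lem:baer}.
By (C2), we get $\bar\rho(\Gamma^u)\subseteq V_j$ for $u>2^{1-j}v$.
In a basis adapted to the flag $(V_j)_{j\geq2}$, the coordinates of $\bar\rho$ belonging to $V_{j+1}/V_j$ therefore have last jump at most $2^{1-j}v$.
Use (C1) to count first the possible $\bar\rho$ and then their lifts.
This bounds $\log_{|\kappa|}N_\kappa(v)$ by
\[
\Big(\frac{\dim V_2}{2}+\sum_{j\geq2}2^{-j}z_j+\sum_{j\geq1}(1-2^{-j})z_j\Big)v+O(1)=\Lambda v+O(1).
\]

For the lower bound, (C2) shows that reduction modulo $2$ sends the homomorphisms $\Gamma\to\Z/4\Z$ with last jump at most $2$ to homomorphisms $\Gamma\to\Z/2\Z$ with last jump at most $1$.
By (C1), the source, kernel and target have orders $4|\kappa|^2$, $2|\kappa|$ and $2|\kappa|$, so this map is onto.
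Hence every $\bar\rho\colon\Gamma\to V_2$ with last jump at most $1$ lifts to $G_*[4]$ with last jump at most $2$.
By Lemma~\ref{lem:baer}, it also lifts to $G$ with last jump at most $2$.
Twisting by homomorphisms to $Z$ gives $N_\kappa(2)\gg|\kappa|^{\dim V_2+\log_2|Z[4]|}=|\kappa|^{2\Lambda}$.
Now apply \eqref{eq:lower}.
\end{proof}

This completes the proof of the first part of Theorem~\ref{thm:local}.

\subsection{Arbitrary groups}

We now assume (Res), and $G$ is any nontrivial $p$-group.
We express masses of extensions as volumes, as in Serre's mass formula \cite{SerMass} and in the wild McKay correspondence \cite{Yas}.
We then sort arcs by their contact orders on a resolution, as in \cite{Mus}.
The key point is that the conductor $\lastjump+1$ is a homogeneous function of these orders, whereas $A$ is defined using the last jump itself.
This difference makes the inequality $\lambda<A$ strict.

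\medskip\noindent\textbf{A mass formula.}
Let $H\subseteq G$ be a subgroup of order $h>1$.
Let $Y=\Aff^H/H$ be the quotient of its regular representation over $\F_p$, with coordinates $(\alpha_g)_{g\in H}$.
The coefficients $Q_0,\dots,Q_{h-1}$ of $Q=\prod_g(X-\alpha_g)$ and the $R_j$ of \eqref{eq:R} are regular functions on $Y$.
Over the locus $R_0\neq0$, the map $\Aff^H\to Y$ is an $H$-torsor, the map $(Q_i)\colon Y\to\Aff^h$ is \'etale, and
\[
\omega=R_0^{-1}\,dQ_0\wedge\dots\wedge dQ_{h-1}
\]
is a nowhere vanishing form.
The points $y\in Y(\cO)$ with $R_0(y)\neq0$ correspond to isomorphism classes of pairs $(K,\alpha)$, where $K=\fF[\alpha]$ is an $H$-extension and $\alpha\in\cO_K$.
Call $y$ \emph{maximal} if $\cO[\alpha]=\cO_K$.

Fix $K$, give $\cO_K$ volume $1$, and let $\theta(K)\leq1$ be the volume of its set of generators.
On this set, the map $\alpha\mapsto y$ is $|\Aut K|$-to-one.
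The Jacobian of $\alpha\mapsto(Q_i)$ is the product of the determinant of $\alpha\mapsto(\alpha_g)$ in a basis of $\cO_K$ and of a Vandermonde determinant.
Both have absolute value $|R_0|^{1/2}$.
Hence
\begin{equation}\label{eq:mass}
\int_{\{y\text{ maximal, with algebra }K\}}|\omega|=\frac{\theta(K)}{|\Aut K|}.
\end{equation}
If $K$ is a field, then $\theta(K)\geq\frac14$.
Indeed, if $\cO_K=\kappa'[\![\pi']\!]$, then $\alpha=c+c'\pi'+\cdots$ is a generator as soon as $\kappa'=\kappa(c)$ and $c'\neq0$.

\medskip\noindent\textbf{Contact orders.}
Discard the $R_j$ which vanish identically, and let $U\subseteq Y$ be the locus where all the others are nonzero.
Apply (Res) to $(Y,U)$, and let $(E_i)_{i\in I}$ be the components of $\widetilde Y\setminus U$.
For $J\subseteq I$, let $E_J=\bigcap_{i\in J}E_i$, and let $E_J^\circ\subseteq E_J$ be the complement of the other components.
By properness, $Y(\cO)\cap U(\fF)=\widetilde Y(\cO)\cap U(\fF)$.
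The maximal points outside this set have measure zero, and we ignore them.

Each point $y$ of this set has a vector $m\in\Z_{\geq0}^I$ of contact orders with the $E_i$.
Put $|m|=\sum_im_i$.
The numbers $\ord R_j(y)$ are linear forms in $m$.
So the number $c$ of Lemma~\ref{lem:generator} (for the group $H$) is a function $c(m)$, which is a maximum of finitely many rational linear forms.
Define also
\[
w(m)=-\sum_im_i(1+\ord_{E_i}\omega).
\]
Let $J$ be the support of $m$.
A computation in local coordinates shows that the points with contact orders $m$ and a given reduction in $E_J^\circ(\kappa)$ have $|\omega|$-volume $(1-|\kappa|^{-1})^{|J|}|\kappa|^{w(m)-\dim E_J}$.
Therefore, uniformly in $m$ and $\kappa$,
\begin{equation}\label{eq:volume}
\int_{\{y\text{ with contact orders }m\}}|\omega|=O\big(|\kappa|^{w(m)}\big).
\end{equation}

By Lemma~\ref{lem:generator}, maximality depends only on $y$ modulo $\pi^2$, which is a tangent vector to $\widetilde Y$.
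As $Q$ is monic, it defines a Zariski open subset of the tangent bundle.
Call $J$ \emph{admissible} if this open set meets the tangent bundle of $E_J$.
A subset of an admissible set is admissible.
If $y$ is maximal, then $\{i\mid m_i\geq2\}$ is admissible.

\begin{lemma}\label{lem:strict}
There is $\epsilon>0$ such that $w(m)\leq A\,c(m)-\epsilon|m|$ for all $m\in\R_{\geq0}^I$ with admissible support.
\end{lemma}

\begin{proof}
Each orthant $\R_{\geq0}^J$ is a finite union of rational polyhedral cones on which $w-Ac$ is linear.
So it suffices to prove $w(m)<A\,c(m)$ for rational $m\neq0$ with admissible support $J$.
By homogeneity, we may assume that the $m_i$ with $i\in J$ are integers $\geq2$.

The maximal tangent vectors to $E_J^\circ$ form a non-empty open subset of its tangent bundle.
By \cite{LW}, this set has $\gg|\kappa|^{2\dim E_J}$ points over $\kappa$, for infinitely many $\kappa$.
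Each of them is the reduction modulo $\pi^2$ of a set of points with contact orders $m$ whose volume is $(1-|\kappa|^{-1})^{|J|}|\kappa|^{w(m)-2\dim E_J}$.
So the maximal points with contact orders $m$ have volume $\gg|\kappa|^{w(m)}$ for these $\kappa$.

If $c(m)\neq0$, these points define ramified $H$-extensions with last jump $v=c(m)-1>0$.
By \eqref{eq:mass}, their volume is at most $[G:H]\,a_\kappa(v)=O(|\kappa|^{d(v)})$.
Hence
\[
w(m)\leq d(v)\leq Av-1<A\,c(m).
\]
If $c(m)=0$, then $\sum_im_i\ord_{E_i}R_0=0$ by Lemma~\ref{lem:generator}.
Since the form $R_0\omega$ is regular on $\widetilde Y$, we get $w(m)\leq-|m|<0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:local}]
Let $m$ be the vector of contact orders of a maximal point.
Replacing its entries equal to $1$ by $0$ makes its support admissible, and changes $w(m)$, $c(m)$ and $|m|$ by $O(1)$.
Moreover, $c(m)=O(|m|)$.
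So Lemma~\ref{lem:strict} gives $\epsilon'\in(0,1)$ such that
\[
w(m)\leq(A-\epsilon')\,c(m)-\epsilon'|m|+O(1).
\]
Sum \eqref{eq:volume} over all such $m$ with $c(m)\leq v+1$, and note that $\sum_m|\kappa|^{-\epsilon'|m|}\leq\sum_m2^{-\epsilon'|m|}<\infty$.
By \eqref{eq:mass} and the bound $\theta(K)\geq\frac14$, the number of surjections $\Gamma\to H$ with last jump at most $v$ is at most $|\kappa|^{(A-\epsilon')v+O(1)}$.
Summing over all subgroups $H$ gives \eqref{eq:star}.
\end{proof}

\section{Global asymptotics}\label{sec:global}

In this section, $G$ has class at most $2$.
For a place $P$ of $F$, let $\kappa_P$ be its residue field and $|P|=q^{\deg P}$.

\subsection{Local--global principle}

\begin{theorem}[{\cite[Theorem~1.1]{GS26}; for odd $p$, \cite[Theorem~1.1]{GS25}}]\label{thm:locglob}
Let $(v_P)$ be non-negative rational numbers, almost all zero.
The sum of $1/|\Aut K|$ over the $G$-extensions $K$ of $F$ with last jump $v_P$ at each place $P$ is equal to $\prod_Pa_{\kappa_P}(v_P)$.
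\end{theorem}

\subsection{Analytic lemma}

The following variant of \cite[Lemma~5.4]{GS25} allows components which are not geometrically irreducible, and gives a power saving.

\begin{lemma}\label{lem:analytic}
If \eqref{eq:star} holds, then so does the conclusion of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By \eqref{eq:star} and \cite{LW}, we have $d(v)\leq\lambda v+c_0$.
As $\lambda<A$, the set $S$ is finite and non-empty.
Put $g=|G|$.
By Theorem~\ref{thm:locglob},
\[
\Phi(z):=\sum_Na(N)q^{-AN}z^{gN}=\prod_P\Phi_P(z),\qquad
\Phi_P(z)=\sum_va_{\kappa_P}(v)|P|^{-Av}z^{gv\deg P}.
\]
Let $|z|\leq q^\epsilon$, with $\epsilon>0$ small.
By \eqref{eq:star}, the terms of $\Phi_P$ with $v$ larger than a suitable constant add up to $O(|P|^{-2})$.
To the finitely many other terms, we apply the Lang--Weil estimate.
It gives $a_{\kappa_P}(v)=O(|P|^{d(v)})$, where $d(v)<Av-1$ if $v>0$ is not in $S$.
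For $v\in S$, it gives
\[
a_{\kappa_P}(v)|P|^{-Av}=|P|^{-1}\sum_{j:\ v_j=v,\ f_j\mid\deg P}f_j+O\big(|P|^{-3/2}\big).
\]
After decreasing $\epsilon$, we obtain
\begin{equation}\label{eq:euler}
\Phi_P(z)=1+|P|^{-1}\sum_{j:\ f_j\mid\deg P}f_j\,z^{gv_j\deg P}+O\big(|P|^{-1-\epsilon}\big).
\end{equation}

The zeta function of $\F_{q^f}(T)$ is
\[
\frac1{(1-u^f)(1-q^fu^f)}=\prod_P\big(1-u^{\lcm(f,\deg P)}\big)^{-\gcd(f,\deg P)}.
\]
Take $(f,u)=(f_j,z^{gv_j}/q)$ and multiply over $j$.
For $\epsilon$ small, the Euler factors of this product also satisfy \eqref{eq:euler} and do not vanish.
The product of the quotients of the two families of Euler factors thus converges absolutely, and its factors are positive at $z=1$.
Therefore
\[
\Phi(z)=\frac{\Psi(z)}{\prod_{j=1}^B(1-z^{gf_jv_j})},
\]
with $\Psi$ holomorphic for $|z|<q^\epsilon$ and $\Psi(1)>0$.
Subtracting the polar parts at the roots of unity and applying Cauchy's estimate gives the expansion of $a(N)$, with $C_i(N)=0$ for $N\notin\frac1g\Z$.
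A pole of order $B$ must be a $gM$-th root of unity, so $C_{B-1}$ is $M$-periodic.
It is non-negative because $a(N)\geq0$.

Finally, keep in $\Phi_P$ only the constant term and the terms with $v=v_j$ for some $j$ such that $f_j\mid\deg P$.
The new factors still satisfy \eqref{eq:euler}, and their product is a power series in $z^{gM}$.
In this variable, it has exactly one pole of order $B$ on the unit circle, at $1$.
Its coefficient of $z^{gN}$, for $N\in M\Z$, is therefore asymptotic to a positive multiple of $N^{B-1}$.
This coefficient is at most $a(N)q^{-AN}$, so $C_{B-1}(0)>0$.
\end{proof}

\subsection{Main counting results}\label{sub:main}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:res}]
Combine Theorem~\ref{thm:local} with Lemma~\ref{lem:analytic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allq}]
Let $M_0$ be $1$ if $G[p]$ is abelian, and $1+p^{-1}$ otherwise.
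The group $G$ satisfies (c) or (d), so Theorem~\ref{thm:main} applies.
Choose a power $q'$ of $p$ which is large enough for \cite[Theorem~1.2]{GS25}, and such that all geometric components of the $X_v$ with $v\in S$ are defined over $\F_{q'}$.
Over $\F_{q'}(T)$, that theorem says that $a(N)$ is asymptotic to a positive multiple of $(q')^{(r+1)N/M_0}$ for $N\in M_0\Z$.
Comparing with Theorem~\ref{thm:main}, we see that $A=(r+1)/M_0$, and that the $X_v$ with $v\in S$ have only one geometric component of maximal dimension in total.
By \eqref{eq:small}, there is $u\leq M_0$ with $d(u)=r$, and so $S=\{M_0\}$.
None of this depends on $q'$.
Hence $B=1$ and $M=M_0$ for every $q$.
\end{proof}

\section{Groups of exponent $p$: the example of free groups}\label{sec:expp}

Let $p$ be odd, and let $G$ have exponent $p$, class at most $2$ and order $p^r$.
In Theorem~\ref{thm:equations}, only the terms with $n_1=0$ or $n=0$ remain, and the $D_b$ with $\mu(b)=0$ are determined by the others.
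Let the bound in that theorem decrease to a given $v\geq0$.
We find that $N_\kappa(v)$ counts the families $(D_a)_{a\leq v}$ in $\fg\otimes\kappa$ such that
\begin{align}
\sum_{a+a'=\gamma}a[D_a,D_{a'}]&=0&&\text{for all $\gamma>v$ divisible by $p$,}\label{eq:E0}\\
\sum_{a+a'p^{-i}=\gamma}a[\sigma^iD_a,D_{a'}]&=0&&\text{for all $\gamma>v$ and $i\geq1$.}\label{eq:Ei}
\end{align}
These equations define a variety $Z_v$.
By \cite{LW}, $\dim Z_v=\max_{u\leq v}d(u)$.

\subsection{Reduction to jumps smaller than $p$}

\begin{proof}[Proof of Theorem~\ref{thm:expp}\,\textup{(i)}]
We claim that $(D_a)\mapsto(D_{a+p})$ maps $Z_{v+p}$ to $Z_v$.
Let $\gamma>v$ and $i\geq0$.
If $a,a'\leq v+p$ satisfy $a+a'p^{-i}=\gamma+p+p^{1-i}$, then $a>p$ and $a'>p$.
So the equation of $Z_{v+p}$ indexed by $\gamma+p+p^{1-i}$ is the equation of $Z_v$ indexed by $\gamma$, written for the shifted family.
This proves the claim, and hence
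\[
\dim Z_{v+p}\leq r(p-1)+\dim Z_v.
\]
By \eqref{eq:lower} and \eqref{eq:small}, we have $Ap\geq\frac{p^2}{p+1}(r+1)>r(p-1)+1$.
As $\dim Z_v\leq Av$, we conclude that $d(v+p)+1<A(v+p)$ for all $v\geq0$.
\end{proof}

\subsection{Free groups}

\begin{proof}[Proof of Theorem~\ref{thm:expp}\,\textup{(ii)}]
Here $\fg=V\oplus\bigwedge^2V$ with $V=\F_p^k$, and $r=k(k+1)/2$.
Put $m=2(k-1)/(p+1)$.
The hypothesis on $k$ means that $r-p>2(k-1)$, and it forces $k\geq4$.
Hence
\begin{equation}\label{eq:m}
r-m>p(m+1)\qquad\text{and}\qquad m<k-2.
\end{equation}
By part (i), we need only consider $v=l+\theta$ with $l\in\{1,\dots,p-1\}$ and $0\leq\theta<1$.
For a locus of codimension $e$ in $\Aff^{rl}$, the inequality $(rl-e)+1\leq(r-m)v$ reads
\begin{equation}\label{eq:goal}
e-1+(r-m)\theta\geq ml.
\end{equation}
We cover $Z_v$ by loci satisfying \eqref{eq:goal}, and determine when equality holds.
Let $x_a$ be the component of $D_a$ in $V\otimes\kappa$.
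Equation \eqref{eq:Ei} says that $\sigma^ix_l\wedge x_a=0$ whenever $ap^{-i}>\theta$.

If $\theta\geq l/p$, then \eqref{eq:goal} holds strictly by \eqref{eq:m}, even with $e=0$.
So let $\theta<l/p$.
Then $\sigma x_l\wedge x_l=0$, so $x_l$ lies on one of the finitely many lines defined over $\F_p$.

Put $l_0=(p+1)/2$.
If $l>l_0$, then \eqref{eq:E0} for $\gamma=p$ expresses $x_{l_0-1}\wedge x_{l_0}$ in terms of the other $x_a$.
For each value of $x_l$, this is a condition of codimension at least $k-1$, because $y\mapsto x\wedge y$ has rank $k-1$ for $x\neq0$.
Put $e_0=k-1$ if $l>l_0$, and $e_0=0$ otherwise.
Then $k-1+e_0\geq ml$, with equality only for $l=l_0$.
There are three cases.
\begin{itemize}[nosep]
\item If $x_l\neq0$ and $\theta<1/p$, then all $x_a$ lie on the line through $x_l$.
So $e\geq l(k-1)$, and \eqref{eq:goal} is strict because $m<k-2$.
\item If $x_l\neq0$ and $\theta\geq1/p$, then $e\geq k-1+e_0$ and $(r-m)\theta>1$, so \eqref{eq:goal} is strict.
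\item If $x_l=0$, then $e\geq k+e_0$.
So \eqref{eq:goal} holds, and it is strict unless $v=l_0$.
\end{itemize}
For $v=l_0$, the condition $x_l=0$ implies all the equations, since each of their terms involves $x_l$.
It defines an affine space of codimension $k$, for which \eqref{eq:goal} is an equality.
Hence $A=r-m$ and $S=\{l_0\}$.
Moreover, $a_\kappa(l_0)\sim|\kappa|^{rl_0-k}$ as $|\kappa|\to\infty$, so $B=1$ and $M=l_0$.
\end{proof}

\end{document}
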